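\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathcal F}
\newcommand{\Lk}{\mathcal L}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Outer automorphisms of CAT(0) groups with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
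Groves proved that a torsion-free toral CAT$(0)$ group with isolated flats splits whenever its outer automorphism group is infinite. We show that without isolated flats there need be no splitting and no nontrivial action on an $\R$-tree, even virtually. In fact, every CAT$(0)$ group is the outer automorphism group of a CAT$(0)$ group with Kazhdan's property (T), and torsion-free groups are realised by torsion-free groups. We also construct a finite non-positively curved $2$-complex whose fundamental group has property (T) and infinite outer automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic group with infinitely many outer automorphisms acts on an $\R$-tree with no global fixed point. This theorem of Paulin \cite{Pa} implies that hyperbolic groups with property (T) have finite outer automorphism groups. Swarup \cite[Q 2.1]{Be} asked how much of the resulting theory holds for \emph{CAT$(0)$ groups}, those which act geometrically (properly, cocompactly and by isometries) on proper CAT$(0)$ spaces.

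Groves \cite{Gr} treated torsion-free groups $\Gamma$ acting geometrically on a CAT$(0)$ space with isolated flats, with abelian flat stabilisers. If $\Out(\Gamma)$ is infinite, he obtained an action on an $\R$-tree, and from it a splitting of $\Gamma$ over a free abelian group. There are now versions of this theorem for relatively hyperbolic groups, due to Dru\c{t}u and Sapir \cite{DS}, Belegradek and Szczepa\'nski \cite{BS}, and Guirardel and Levitt \cite{GL}. Fioravanti \cite{F1,F2} has proved versions for compact special groups. In the other direction, Fioravanti \cite{F2} extracted from \cite{IMM,Ma} a CAT$(0)$ group whose finite index subgroups all have infinite outer automorphism group but no nontrivial Dehn twist. This answers Swarup's question about Dehn twists in the negative.

The absence of Dehn twists does not rule out splittings, nor actions on $\R$-trees. It therefore remains to ask whether the theorems of Paulin and Groves hold for all CAT$(0)$ groups, if one allows arbitrary edge groups and passage to a subgroup of finite index. Property (T) is inherited by finite index subgroups and forces a fixed point in every isometric action on a complete $\R$-tree \cite{HV}. Thus our main result shows that they do not.

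\medskip
\noindent{\bf Theorem \ref{Main}.}
{\sl For every CAT$(0)$ group $H$ there is a CAT$(0)$ group $G$ with property {\rm(T)} such that $\Out(G)\cong H$. If $H$ is torsion-free then $G$ may be chosen to be torsion-free.}
\medskip

Torsion-free counterexamples already exist in the smallest possible dimension.

\medskip
\noindent{\bf Theorem \ref{DimTwo}.}
{\sl There is a finite piecewise Euclidean $2$-complex of non-positive curvature whose fundamental group has property {\rm(T)} and has a non-abelian free group of outer automorphisms.}
\medskip

The same construction also realises groups of automorphisms, such as $\GL_d(\Z)$ with $d\ge3$, which lie in no CAT$(0)$ group.

\medskip
\noindent{\bf Theorem \ref{Extend}.}
{\sl Every CAT$(0)$ group $L$ with finite abelianisation embeds in a CAT$(0)$ group $G$ with property {\rm(T)} in such a way that the action of $\Aut(L)$ extends to $G$ and the resulting map $\Aut(L)\to\Out(G)$ is injective.}
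\medskip

Groups with property (T) and infinite outer automorphism group were first found by Ollivier and Wise \cite{OW} and by Cornulier \cite{Co}; see also \cite{BO}. Minasyan \cite{Mi} realised every countable group as the outer automorphism group of a group with property (T). Chifan, Ioana, Osin and Sun \cite{CIOS} did so with acylindrically hyperbolic groups, and realised every finite group with a hyperbolic one. To our knowledge, no CAT$(0)$ group with property (T) and infinite outer automorphism group was known.

Here is the idea. The group $G$ is generated by finite subgroups $A_0,\dots,A_n$, any two of which generate a finite group $A_{ij}$. Each $h\in H$ gives an automorphism which acts on $A_{ij}$ as conjugation by some element $\gamma_{ij}$. For this to make sense, $\gamma_{ij}^{-1}\gamma_{ik}$ must centralise $A_i$. A Dehn twist satisfies such a condition across an edge of a splitting. We satisfy it around triangles, by taking the centralisers to be diagonal and coordinate subgroups of a direct product. No splitting is needed, and the groups $A_{ij}$ can be chosen to force property (T).

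Three of the tools are borrowed. Property (T) comes from the criterion of Dymara and Januszkiewicz \cite{DJ}, as sharpened by Ershov and Jaikin-Zapirain \cite{EJ}. The geometry of the groups $A_{ij}$ is that of the triangles of groups of Gersten and Stallings \cite{St}. The use of long relators to absorb prescribed elements into a subgroup goes back to Rips \cite{Ri} and, in non-positive curvature, to Wise \cite{Wi}.

Section \ref{Prelim} collects background and constructs the finite groups. In Section \ref{Construction} we define $G$ and build a CAT$(0)$ space for it. Section \ref{Automorphisms} computes $\Out(G)$; this is Theorem \ref{Technical}, on which the three theorems above depend. In Section \ref{Conclusion} we remove the torsion and prove those theorems.

\section{Non-positive curvature, property (T) and some finite groups}\label{Prelim}

\subsection{CAT$(0)$ spaces and orbispaces}

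We use the following facts from \cite{BH}. Gluing complete CAT$(0)$ spaces along isometric closed convex subsets gives a CAT$(0)$ space in which the pieces are convex (II.11.1). The Euclidean cone on a finite metric graph is CAT$(0)$ if every circuit has length at least $2\pi$ (II.3.14). A finite group of isometries of a complete CAT$(0)$ space has a nonempty convex fixed set, and a CAT$(0)$ group has finitely many conjugacy classes of finite subgroups (II.2.8). We also need the developability theorem of Gromov and Haefliger.

\begin{theorem}[see {\cite[III.$\mathcal G$.2.15]{BH}}]\label{Develop}
Let $\mathcal O$ be a compact connected Hausdorff orbispace whose charts are isometric actions of finite groups on balls in proper CAT$(0)$ spaces, with isometric changes of chart. Then $\mathcal O$ is the quotient orbispace of a proper CAT$(0)$ space by a geometric action of the orbispace fundamental group of $\mathcal O$.
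\end{theorem}

In particular, the charts describe the actions of the point stabilisers on small balls. Our relators will be represented by the following discs.

\begin{lemma}\label{Disc}
Let $d>0$. For all sufficiently large $k$ there is a locally Euclidean disc bounded by one geodesic side of length $d$ and $k$ geodesic sides of length $4$, whose angles are at least $2\pi$ at both ends of the first side and at least $2\pi/3$ at the other corners.
\end{lemma}

\begin{proof}
Take a convex polygon inscribed in a circle, with one side of length $d$ and $k-16$ sides of length $4$. Its angles tend to $\pi$ as $k\to\infty$, so we may assume that they exceed $2\pi/3$. At each end $x$ of the first side, glue a regular hexagon along the other side containing $x$, and then a second hexagon along the new boundary side containing $x$. Each of the four hexagons increases the number of sides by four, and no interior vertex is created.
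\end{proof}

We call the two ends of the first side \emph{wide} corners, and the others \emph{ordinary}.

\subsection{A criterion for property (T)}

Subgroups $A,A'$ of a group are \emph{$\epsilon$-orthogonal} if, in every unitary representation of $\langle A,A'\rangle$ without nonzero invariant vectors, $|\langle f,f'\rangle|\le\epsilon\|f\|\|f'\|$ whenever $A$ fixes $f$ and $A'$ fixes $f'$.

\begin{theorem}[{\cite[Theorem 1.2]{EJ}}]\label{Criterion}
A group generated by finite subgroups $A_0,\dots,A_n$ which are pairwise $\epsilon$-orthogonal for some $\epsilon<1/n$ has property {\rm(T)}.
\end{theorem}

\subsection{The groups $A_{ij}$}

Fix $n\ge3$ and a prime $p>n+4$, and let $\omega=e^{2\pi\sqrt{-1}/p}$. Let $A$ be the group of invertible affine maps of $\Fp$. It has order $p(p-1)$, trivial centre and only inner automorphisms. We write $\E_a$ for the average over $a\in A$.

The coordinates $x=a(0)$ and $y=a(1)$ identify $A$ with $\{(x,y)\in\Fp^2: x\ne y\}$. A polynomial of degree at most $n+3$ is determined by its values on this set. For $0\le i\le n$ consider the space of functions on $A$
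\[ \F_i=\{f(x)+g(y)\ :\ \deg f\le2,\ \deg g\le i+3\}. \]
It has dimension $i+6$ and is invariant under left translation. Hence $A$ acts on the dual space $W_i$. If $\xi_i\in W_i$ is evaluation at the identity, then $a\xi_i$ is evaluation at $a$. Write $\bar a=a\xi_i-\xi_i$, and let $W_i^0$ be the span of these vectors. Note that $\bar a\ne0$ for $a\ne1$. Also $\xi_i\notin W_i^0$, since $W_i^0$ annihilates the constant functions.

\begin{lemma}\label{Modules}
\leavevmode
\begin{enumerate}
\item No nonzero vector of $W_i$ is fixed by $A$.
\item If $\lambda$ is a nonzero linear form on $W_i^0$ then $|\E_a\,\omega^{\lambda(\bar a)}|\le\eta:=\frac{(n+2)\sqrt p+1}{p-1}$.
\item If $\sigma\in\Aut(A)$ and $\F_k\circ\sigma=\F_i$, then $k=i$ and $\sigma$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An invariant functional takes the same value on $x$ and $x+1$, so it kills the constants. Invariance under multiplication by a primitive root shows that it kills the monomials $x^r$ and $y^r$ of $\F_i$ with $r\ge1$, since $r<p-1$.

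(2) The function $a\mapsto\lambda(\bar a)$ is a nonconstant element $f(x)+g(y)$ of $\F_i$. Weil's bound \cite[Theorem 5.38]{LN} states that $|\sum_x\omega^{F(x)}|\le(\deg F-1)\sqrt p$ when $1\le\deg F<p$. Thus the sum of $\omega^{f(x)+g(y)}$ over $\Fp^2$ has modulus at most $(n+2)p^{3/2}$. Removing the diagonal changes it by at most $p$.

(3) Comparing dimensions gives $k=i$. Write $\sigma(a)=cac^{-1}$, and put $z_0=c^{-1}(0)$ and $z_1=c^{-1}(1)$. Then $\F_i\circ\sigma$ contains the functions $a(z_0)^2$ and $a(z_1)^3$. Now $a(z)=(1-z)x+zy$, and elements of $\F_i$ involve neither $x^3$ nor $xy$. So $z_1=1$ and $z_0\in\{0,1\}$, whence $z_0=0$ and $c=1$.
\end{proof}

Let $A_0,\dots,A_n$ be copies of $A$. For $i<j$ put $W=W_i\otimes W_j$ and $\xi=\xi_i\otimes\xi_j$. In $W\rtimes(A\times A)$, identify $A_i$ with $A\times1$, and $A_j$ with the conjugate of $1\times A$ by $\xi$. Thus $a\in A_i$ and $b\in A_j$ act on $W$ by
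\[ a(w)=(a\otimes1)w,\qquad b(w)=(1\otimes b)(w-\xi)+\xi . \]
Define $A_{ij}=A_{ji}=\langle A_i,A_j\rangle$ and $N_{ij}=A_{ij}\cap W$, so that $A_{ij}/N_{ij}=A_i\times A_j$. The change of coordinates $w\mapsto\xi-w$ interchanges the roles of $i$ and $j$. Computing $ab(w)-ba(w)$ gives
\begin{equation}\label{Commutator}
[a,b]=aba^{-1}b^{-1}=-\,\bar a\otimes\bar b\in W .
\end{equation}
These commutators generate $N_{ij}$, so $N_{ij}=W_i^0\otimes W_j^0$.

The \emph{coset graph} of $A_{ij}$ has vertex set $A_{ij}/A_i\sqcup A_{ij}/A_j$, and an edge joining $gA_i$ to $gA_j$ for each $g\in A_{ij}$. The group acts simply transitively on the edges, without inversions.

\begin{proposition}\label{Finite}
\leavevmode
\begin{enumerate}
\item The coset graph has girth at least $6$, and $N_{ij}\cap(A_iA_j\cup A_jA_i)=\{1\}$.
\item Each of $A_i$ and $A_j$ fixes exactly one vertex of the coset graph.
\item If an isomorphism $A_{ij}\to A_{kl}$ takes $A_i$ to $A_k$ and $A_j$ to $A_l$, then $(k,l)=(i,j)$ and the isomorphism is the identity.
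\item $A_i$ and $A_j$ are $\epsilon$-orthogonal, where $\epsilon^4=p^{-1}+2\eta^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sets $A_iA_j$ and $A_jA_i$ each inject into $A_i\times A_j$. This gives the second claim and excludes circuits of length $2$. It also shows that a circuit of length $4$ would give a relation $ab=ba$ with $a,b\ne1$, contrary to \eqref{Commutator}.

(2) Projecting to $A_i\times A_j$ shows that $A_i$ is not conjugate into $A_j$. By symmetry, it remains to show that $A_i$ is its own normaliser. By Lemma \ref{Modules}(1), the only point of $W$ fixed by $A_i$ is $0$. Suppose that $g=\nu ba$ normalises $A_i$, where $\nu\in N_{ij}$, $b\in A_j$ and $a\in A_i$. Then $0=g(0)=\nu-\xi_i\otimes\bar b$. Since $\xi_i\notin W_i^0$, both $\nu$ and $\bar b$ vanish, so $g\in A_i$.

(3) Let $\sigma\colon A_i\to A_k$ be the restriction, and fix $1\ne b\in A_j$. By \eqref{Commutator}, integers $r_a$ satisfy $\sum_a r_a\bar a=0$ if and only if $\prod_a[a,b]^{r_a}=1$. So the families $(\bar a)$ in $W_i$ and $(\overline{\sigma(a)})$ in $W_k$ satisfy the same linear relations. The functions on $A$ which satisfy all the relations of the first family are exactly the elements of $\F_i$ vanishing at the identity. Hence $\F_i=\F_k\circ\sigma$, and Lemma \ref{Modules}(3) applies. The same argument applies to $A_j$.

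(4) It is enough to consider a nontrivial irreducible representation. If $N_{ij}$ acts trivially, then the projections onto the fixed spaces of $A_i$ and $A_j$ commute, so their product is zero. Otherwise the representation embeds in one induced from a nontrivial character $\chi$ of $N_{ij}$. This consists of the functions $f$ on $A_{ij}$ with $f(\nu g)=\chi(\nu)f(g)$, under right translation. Put $M(a,b)=\chi([a,b])=\omega^{\beta(\bar a,\bar b)}$, where $\beta$ is a nonzero bilinear form on $W_i^0\times W_j^0$.

Let $f$ and $f'$ be unit vectors fixed by $A_i$ and $A_j$ respectively. Then $f(ab)=M(a,b)f(b)$ and $f'(ab)=f'(a)$. Two applications of the Cauchy--Schwarz inequality give
\[ |\langle f,f'\rangle|^4=\bigl|\E_{a,b}\,M(a,b)f(b)\overline{f'(a)}\bigr|^4\le\E_{a,a'}\bigl|\E_b\,\omega^{\beta(\bar a-\bar a',\,\bar b)}\bigr|^2 . \]
By Lemma \ref{Modules}(2), the inner average has modulus at most $\eta$ unless $\beta(\bar a-\bar a',\cdot)=0$. Choose $w$ with $\lambda=\beta(\cdot,w)\ne0$. The exceptional pairs satisfy $\lambda(\bar a)=\lambda(\bar a')$, so their proportion is at most
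\[ \frac1p\sum_{s\in\Fp}\bigl|\E_a\,\omega^{s\lambda(\bar a)}\bigr|^2\le\frac1p+\eta^2. \qedhere \]
\end{proof}

\section{The group $G$ and the space $Z$}\label{Construction}

Throughout this section and the next, $H$ is a CAT$(0)$ group and $U,V$ are finitely generated subgroups which together generate $H$. Fix finite generating sets $S_U$ and $S_V$ for them, not containing $1$. Theorems \ref{Main} and \ref{DimTwo} use only the case $U=H$, $S_V=\emptyset$.

\subsection{A product and its diagonals}

Start with a geometric action of $H$ on a proper CAT$(0)$ space, choose a point $x$, and attach a unit segment at $hx$ for each $h\in H$. Call the resulting CAT$(0)$ space $X$, and let $x_0$ be the free end of the segment indexed by $1$. Then $H$ acts geometrically on $X$, the stabiliser of $x_0$ is trivial, and no point of $Hx_0$ is interior to a geodesic.

Let $H_1,\dots,H_n$ be copies of $H$, and write $h_i\in H_i$ for the copy of $h\in H$. Define
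\[ C_0=H_1*\dots*H_n,\qquad B=H\times C_0,\qquad C_i=\{hh_i: h\in H\}\quad(1\le i\le n). \]
The subgroups $C_0,\dots,C_n$ of $B$ have trivial pairwise intersections.

Let $H_i$ act on a copy $X_i$ of $X$ with the metric scaled by $1/\sqrt3$. Then $C_0$ acts geometrically on the usual tree of spaces $X'$, in which $X_1,\dots,X_n$ are joined at their copies of $x_0$. Call this common point $x_0'$. The group $B$ acts geometrically on $Y=X\times X'$, and the point $o=(x_0,x_0')$ has trivial stabiliser. Put
\[ Y_0=\{x_0\}\times X',\qquad Y_i=\text{the diagonal of }X\times X_i\quad(1\le i\le n). \]
For each $i\ge0$, the set $Y_i$ is closed and convex, $C_i$ acts geometrically on it, and $Y_i\cap Bo=C_io$.

The link $\Lk_Y$ of $o$ in $Y$ is a star. Its centre $u$ is the direction of $X$, and is joined by an arc of length $\pi/2$ to the direction $v_i$ of each $X_i$. The direction $y_i$ of $Y_i$ lies on this arc, at distance $\pi/6$ from $u$ and $\pi/3$ from $v_i$.

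\subsection{A presentation for $G$}

\begin{convention}\label{Constants}
We make the following choices, in order.

First choose an odd $\kappa\ge5$ so that Lemma \ref{Disc} applies to all $k\ge2\kappa$ when $d$ is one of the numbers $4$, $d_X(x_0,sx_0)$ or $d_X(x_0,sx_0)/\sqrt3$, with $s\in S_U\cup S_V$. This does not involve $n$.

For each $1\le i\le n$ and each $b\in\{s,s_i: s\in S_V\}$, introduce $2\kappa$ new letters. Let $T_i$ be the set of all letters introduced for the index $i$, and put
\[ S=S_U\cup\bigcup_{i=1}^n\bigl(\{s_i: s\in S_U\}\cup T_i\bigr). \]
Then $|S|=O(n)$. Choose $n\ge3$ so large that we can assign to each $b\in S$ a list of $\kappa$ disjoint two-element subsets of $\{1,\dots,n\}$, with no subset used twice. This can be done greedily once $\binom n2>\kappa|S|+2\kappa n$.

Finally, choose a prime $p>n+4$ which exceeds the order of every finite subgroup of $B$, and for which $\epsilon<1/n$ in Proposition \ref{Finite}(4). Fix a nontrivial $\nu_{ij}\in N_{ij}$ for each pair $\{i,j\}\subset\{0,\dots,n\}$.
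\end{convention}

\begin{definition}\label{DefG}
Take the free product of $B$, the groups $A_{ij}$ and the free group on $T_1\cup\dots\cup T_n$. For each $i$, identify the copies of $A_i$ in the various $A_{ij}$. The group $G$ is obtained by adding the following relations.
\begin{itemize}
\item[(C)] $C_i$ commutes with $A_i$ for $i\ge0$, and with $T_i$ for $i\ge1$.
\item[(U)] For each $b\in S$,
\[ b=g_1g_2\cdots g_\kappa\; g_2^{-1}g_4^{-1}\cdots g_{2\kappa}^{-1}, \]
where $g_r=\nu_{ij}$ for the $r$th subset $\{i,j\}$ assigned to $b$, and subscripts are read modulo $\kappa$.
\item[(V)] For each $i\ge1$ and $b\in\{s,s_i: s\in S_V\}$, with associated letters $t_1,\dots,t_{2\kappa}\in T_i$,
\[ b=(t_1\,\nu_{0i}\,t_2\,\nu_{0i}^{-1})\cdots(t_{2\kappa-1}\,\nu_{0i}\,t_{2\kappa}\,\nu_{0i}^{-1}). \]
\end{itemize}
\end{definition}

\begin{lemma}\label{Kazhdan}
The group $G$ is generated by $A_0,\dots,A_n$, and has property {\rm(T)}.
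\end{lemma}

\begin{proof}
By (U), the subgroup generated by the $A_i$ contains every $T_i$ and all $n+1$ copies of $U$. By (V), it then contains all $n+1$ copies of $V$, and hence $B$. Now apply Proposition \ref{Finite}(4) and Theorem \ref{Criterion}, noting that $\epsilon$-orthogonality passes to quotients.
\end{proof}

\subsection{Constructing the CAT$(0)$ space}

Let $\Sigma_i$ be a star with centre $c_i$ whose edges have length $1$ and are permuted simply transitively by $A_i$.

For each pair $\{i,j\}$ take a Euclidean kite with vertices $o,c_i,z_{ij},c_j$ and respective angles $\frac{2\pi}3,\frac\pi2,\frac\pi3,\frac\pi2$, whose sides at $o$ have length $1$. The diagonal $[o,z_{ij}]$ has length $2$. Form $D_{ij}$ from copies of the kite indexed by $g\in A_{ij}$, by gluing the copies $g$ and $ga$ along $[c_i,z_{ij}]$ when $a\in A_i$, and along $[c_j,z_{ij}]$ when $a\in A_j$. The link of $z_{ij}$ in $D_{ij}$ is the coset graph with edges of length $\pi/3$. Near $c_i$, the space $D_{ij}$ is the product of $\Sigma_i=A_i\cdot[c_i,o]$ with an interval. By Proposition \ref{Finite}(1), $D_{ij}$ is locally CAT$(0)$.

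We build a compact orbispace $\mathcal O$ from $Y/B$ in four steps.
\begin{enumerate}
\item For each $i\ge0$, attach $(Y_i\times\Sigma_i)/(C_i\times A_i)$ along the copy of $Y_i/C_i$ given by the leaves of $\Sigma_i$, using the natural map $Y_i/C_i\to Y/B$.
\item For each $t\in T_i$, attach the product of $Y_i/C_i$ with a based circle of length $4$, using the same map over the basepoint.
\item Attach each kite $D_{ij}/A_{ij}$ along its two sides at $o$, identifying $\Sigma_i/A_i$ with $\{o\}\times\Sigma_i/A_i$, and likewise for $j$.
\item Attach a disc from Lemma \ref{Disc}, with trivial isotropy, for each relation of type (U) or (V). Its first side runs along the loop for $b$, and its other sides along the loops for the successive letters on the right hand side.
\end{enumerate}
The loops in step (4) are based at $o$, and are as follows. For a generator $b\in B$, take the image of the geodesic $[o,bo]$ in $Y$. For $t\in T_i$, take the circle through $o$ from step (2). For $\nu=\nu_{ij}^{\pm1}$, take the image of the path $[o,z_{ij}]\cup[z_{ij},\nu o]$ in $D_{ij}$, which has length $4$. This last path is a local geodesic: since $\nu\notin A_iA_j\cup A_jA_i$, the midpoints of the edges $1$ and $\nu$ of the coset graph are at least $\pi$ apart. None of these loops meets $o$ except at its ends.

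By van Kampen's theorem, the fundamental group of $\mathcal O$ is $G$. Indeed, steps (1) and (2) adjoin the $A_i$ and $T_i$ subject to (C), step (3) imposes the relations of the $A_{ij}$, and step (4) imposes (U) and (V).

\begin{proposition}\label{CAT0}
The orbispace $\mathcal O$ is the quotient of a proper CAT$(0)$ space $Z$ by a geometric action of $G$.
\end{proposition}

\begin{proof}
By Theorem \ref{Develop}, it suffices to check that the charts are CAT$(0)$. Consider first a point other than $o$. We sort such points by the first piece in which they appear.
\begin{itemize}
\item At a point of $Y$, the chart is obtained from $Y$ by attaching finitely many collars $bY_i\times[0,1]$ along translates $bY_i$, and finitely many Euclidean half-discs along geodesics. Its group is a finite subgroup of $B$.
\item At $(o,c_i)$, the chart is the product of $\Sigma_i$ with the space obtained from $Y_i$ by attaching $n$ segments at $o$. Its group is $A_i$.
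\item At any other point added in step (1) or (2), the chart is the product of $Y_i$ with a tree, possibly with half-discs attached along a geodesic. Its group is a finite subgroup of $C_i$, multiplied by $A_i$ at the points of $Y_i\times\{c_i\}$.
\item At a point added in step (3), the chart is a ball in $D_{ij}$, possibly with half-discs attached along geodesics. Its group is the stabiliser of the point in $A_{ij}$.
\item At a point added in step (4), the chart is Euclidean and its group is trivial.
\end{itemize}
All the gluings here are along convex subsets, so these charts are CAT$(0)$.

At $o$ the group is trivial and the chart is a ball in the cone on a metric graph $\Lk$. We must show that every circuit in $\Lk$ has length at least $2\pi$. The part $\Lk_0$ of $\Lk$ which is present before step (4) consists of:
\begin{itemize}
\item the star $\Lk_Y$;
\item a complete graph on the directions $e_0,\dots,e_n$ of $c_0,\dots,c_n$, whose edge $e_ie_j$ has length $2\pi/3$ and has as its midpoint the direction $m_{ij}$ of $z_{ij}$;
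\item \emph{bridges} $y_ie_i$ and $v_ie_0$ of length $\pi/2$, for $1\le i\le n$;
\item pendant edges $y_it^+$ and $y_it^-$ of length $\pi/2$, for $t\in T_i$.
\end{itemize}

A circuit in $\Lk_0$ crosses an even number of bridges. If it crosses none then it lies in the complete graph, and has length at least $2\pi$. The same bound is clear if it crosses four or more. Suppose that it crosses exactly two. If both end at $e_0$, then the circuit contains the arc from some $v_i$ to some $v_j$ in $\Lk_Y$, which has length $\pi$. Otherwise it contains an arc of length at least $2\pi/3$ in the complete graph. It also contains an arc of length at least $\pi/3$ in $\Lk_Y$, because the $2n$ points $y_i,v_i$ are pairwise at least $\pi/3$ apart. In both cases the total length is at least $2\pi$.

Step (4) adds one edge to the link for each corner of each disc. A circuit which uses a wide corner has length at least $2\pi$, so only ordinary corners matter.

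An ordinary corner of a relation (U) joins $m_{ij}$ to $m_{kl}$, where $\{i,j\}$ and $\{k,l\}$ are disjoint. These points are at least $\frac\pi3+\frac{2\pi}3+\frac\pi3=\frac{4\pi}3$ apart in $\Lk_0$. An ordinary corner of a relation (V) joins $m_{0i}$ to some $t^\pm$. These points are at least $\frac\pi3+\frac\pi2+\frac\pi2=\frac{4\pi}3$ apart in $\Lk_0$.

Moreover, no two ordinary corners have the same pair of endpoints. Each $t^\pm$ lies on at most one ordinary corner, and different relations (U) use different vertices $m_{ij}$. Within one relation (U), the pairs of consecutive subscripts are $\{r,r+1\}$ for $1\le r<\kappa$ and $\{2r,2r+2\}$ for $0\le r<\kappa$. These are distinct modulo $\kappa$, because $\kappa\ge5$ is odd.

A circuit with one ordinary corner therefore has length at least $\frac{2\pi}3+\frac{4\pi}3$. A circuit with exactly two contains in addition a path in $\Lk_0$ between distinct vertices of the form $m_{ij}$ or $t^\pm$, and any such path has length at least $\frac{2\pi}3$. So a circuit with two or more ordinary corners has length at least $3\cdot\frac{2\pi}3$.
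\end{proof}

\subsection{Fixed sets and centralisers}

Fix a lift of $o$ to $Z$. It determines equivariant maps of $Y$, $Y_i\times\Sigma_i$ and $D_{ij}$ to $Z$, and we keep the names $o$, $c_i=(o,c_i)$ and $z_{ij}$ for the image points. The groups $A_i$ and $A_{ij}$ embed in $G$, as the stabilisers of $c_i$ and $z_{ij}$. An \emph{apex} is a $G$-translate of some $z_{ij}$. We write $\Cent$ for centralisers in $G$.

\begin{lemma}\label{Fixed}
\leavevmode
\begin{enumerate}
\item The group $B$ embeds in $G$.
\item A finite subgroup of $G$ of order divisible by $p^2$ fixes exactly one point of $Z$, which is an apex. In particular, the $A_{ij}$ are distinct maximal finite subgroups.
\item A direction at an apex which has nontrivial stabiliser is a vertex of the coset graph. Two distinct vertices make an angle of at least $\pi/3$, with equality only if they are adjacent.
\item $\Cent(A_i)=C_i$ and $\Cent(A_{ij})=\{1\}$.
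\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any two points of $\Lk_Y$ are joined in $\Lk_Y$ by an embedded path of length at most $\pi$. This is a shortest path in $\Lk$, by the bound on circuits. Together with the description of the other charts, this shows that $Y\to Z$ is locally an isometric embedding. Local geodesics in $Z$ are geodesics, so the map is injective. Since $B$ acts freely on $Bo\subset Y$, the claim follows.

(2) By the list of charts and the choice of $p$, only apexes have stabilisers of order divisible by $p^2$. The fixed set is nonempty and convex, and the set of apexes is discrete.

(3) The link of $z_{ij}$ in $Z$ is the coset graph together with arcs of length $\pi$ coming from the half-discs. The group $A_{ij}$ permutes these arcs freely, because the discs have trivial isotropy. It also permutes the edges of the coset graph freely. Both claims follow.

(4) Let $F_i\subset Z$ be the union of the image of $Y_i\times\{c_i\}$ and the $C_i$-translates of the segments $[c_i,z_{ij}]$, for $j\ne i$. It is fixed pointwise by $A_i$. It is closed, being the union of the $C_i$-translates of a compact set. In the chart at any point of $F_i$, the group $A_i$ fixes only points of $F_i$. At an apex this follows from (3) and Proposition \ref{Finite}(2). At other points it holds because the chart is a product with a factor $\Sigma_i$, in which $A_i$ fixes only the centre. The fixed set of $A_i$ is connected, so it equals $F_i$.

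Suppose that $g$ centralises $A_i$. Then $gc_i\in F_i\cap Gc_i=C_ic_i$, so $g\in C_iA_i$. As $A_i$ has trivial centre, $g\in C_i$. The reverse inclusion is relation (C). Finally, $\Cent(A_{ij})=C_i\cap C_j$ is trivial by (1).
\end{proof}

\section{The automorphisms of $G$}\label{Automorphisms}

\begin{definition}
Let $\Theta(H;U,V)$ be the set of pairs $(\theta,h)\in\Aut(H)\times H$ such that $\theta$ is the identity on $U$ and agrees with $v\mapsto hvh^{-1}$ on $V$. It is a group under the operation
\[ (\theta,h)(\theta',h')=(\theta\theta',\,\theta(h')h). \]
\end{definition}

Note that $h\mapsto(\mathrm{id},h^{-1})$ is an isomorphism from $H$ to $\Theta(H;H,\{1\})$.

\begin{theorem}\label{Technical}
Let $H$ be a CAT$(0)$ group generated by finitely generated subgroups $U$ and $V$. The group $G$ of Definition \ref{DefG} is a CAT$(0)$ group with property {\rm(T)} which contains $H$. There is a homomorphism $(\theta,h)\mapsto\Phi_{\theta,h}$ from $\Theta(H;U,V)$ to $\Aut(G)$, with $\Phi_{\theta,h}|_H=\theta$, which induces an isomorphism
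\[ \Theta(H;U,V)\cong\Out(G). \]
\end{theorem}

\begin{proof}
The first assertion is contained in Lemma \ref{Kazhdan}, Proposition \ref{CAT0} and Lemma \ref{Fixed}(1). We prove the rest in four steps.

\smallskip
\emph{Step 1: the automorphisms $\Phi_{\theta,h}$.} Define $\Phi=\Phi_{\theta,h}$ on generators as follows. On $B$, it acts by $\theta$ on $H$ and on each $H_i$. It fixes every $T_i$, and every $A_{ij}$ with $i,j\ge1$, pointwise. On $A_{0i}$ it is conjugation by $hh_i$.

These prescriptions agree on $A_i$ for $i\ge1$, because $hh_i\in C_i$. On $A_0$ they all give conjugation by $h$, because $h_i\in C_0$. Each $C_i$ is preserved and $h$ commutes with $C_0$, so the relations (C) are respected. Both sides of a relation (U) are fixed. Both sides of a relation (V) with index $i$ are conjugated by $hh_i$; here we use the condition on $\theta|_V$ and the fact that $hh_i$ commutes with $T_i$. Thus $\Phi$ is an endomorphism of $G$.

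On $A_{0i}$, the composite $\Phi_{\theta,h}\Phi_{\theta',h'}$ is conjugation by $\theta(h')h\,(\theta(h')h)_i$. It follows that $(\theta,h)\mapsto\Phi_{\theta,h}$ is multiplicative. It sends the identity to the identity, so it takes values in $\Aut(G)$.

Suppose that $\Phi_{\theta,h}$ is conjugation by $g\in G$. Then $g\in\Cent(A_{12})=\{1\}$. Hence $\theta$ is the identity and $h\in H\cap\Cent(A_0)=H\cap C_0=\{1\}$. So the map to $\Out(G)$ is injective.

\smallskip
\emph{Step 2: an automorphism acts on each $A_{ij}$ by conjugation.} Let $\psi\in\Aut(G)$. By Lemma \ref{Fixed}(2), the group $\psi(A_{ij})$ is the full stabiliser of an apex $z'_{ij}$, and these apexes are distinct.

Let $i,j,k$ be distinct, and consider the geodesic triangle with vertices $z'_{ij}$, $z'_{ik}$ and $z'_{jk}$. Its two sides at $z'_{ij}$ are fixed by $\psi(A_i)$ and $\psi(A_j)$ respectively. By Lemma \ref{Fixed}(3), their directions are vertices of the coset graph. Vertex stabilisers have order $|A|$, so the stabilisers of these two vertices are exactly $\psi(A_i)$ and $\psi(A_j)$. The vertices are therefore distinct, and the angle at $z'_{ij}$ is at least $\pi/3$.

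The same holds at the other two corners. The angles of a triangle in a CAT$(0)$ space sum to at most $\pi$, so all three equal $\pi/3$. Hence the two vertices at $z'_{ij}$ are adjacent. The stabiliser of an apex is transitive on the edges of its coset graph, so there is $\gamma_{ij}\in G$ such that $\gamma_{ij}^{-1}\psi(\cdot)\gamma_{ij}$ takes the pair $(A_i,A_j)$ to some pair $(A_{i'},A_{j'})$. By Proposition \ref{Finite}(3),
\[ \psi(a)=\gamma_{ij}\,a\,\gamma_{ij}^{-1}\qquad\text{for all }a\in A_{ij}. \]
Write $\gamma_{ji}=\gamma_{ij}$. By Lemma \ref{Fixed}(4),
\begin{equation}\label{Cocycle}
\gamma_{ij}^{-1}\gamma_{ik}\in C_i\qquad\text{for all distinct }i,j,k.
\end{equation}

\smallskip
\emph{Step 3: the conjugators.} Let $i,j,k\ge1$ be distinct. The three factors in
\[ (\gamma_{ij}^{-1}\gamma_{ik})(\gamma_{ik}^{-1}\gamma_{jk})(\gamma_{jk}^{-1}\gamma_{ij})=1 \]
lie in $C_i$, $C_k$ and $C_j$. The projection $B\to C_0$ maps these groups isomorphically onto three different free factors, so all three elements are trivial. Thus the $\gamma_{ij}$ with $i,j\ge1$ are all equal. After composing $\psi$ with an inner automorphism, we may assume that they are trivial.

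Now \eqref{Cocycle} gives $\gamma_{0i}\in C_i$ for each $i\ge1$. It also gives $\gamma_{0i}^{-1}\gamma_{0j}\in C_0$, so all the $\gamma_{0i}$ have the same projection $h$ to $H$. That is, $\gamma_{0i}=hh_i$.

\smallskip
\emph{Step 4: the action on $B$.} We have $\psi(A_i)=A_i$ for $i\ge1$, and $\psi(A_0)=hA_0h^{-1}$. Taking centralisers, we find that $\psi(C_i)=C_i$ for all $i\ge0$. So $\psi$ preserves $B=C_1C_0$. The group $C_0$ has trivial centre, so its centraliser in $B$ is $H$. Hence $\psi$ restricts to an automorphism $\theta$ of $H$.

By (U), $\psi$ fixes $U$ and every $T_i$ pointwise. By (V), it then conjugates each $s\in S_V$ by $hh_1$, and so by $h$. Therefore $(\theta,h)\in\Theta(H;U,V)$. The automorphisms $\psi$ and $\Phi_{\theta,h}$ agree on $A_0,\dots,A_n$, so they are equal by Lemma \ref{Kazhdan}.
\end{proof}

\section{Torsion-free groups and the main results}\label{Conclusion}

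\subsection{Removing the torsion}

\begin{lemma}\label{Quotient}
Suppose that $H$ is torsion-free, $U=H$ and $V=\{1\}$. There is an epimorphism $\rho$ from $G$ to a finite group $Q$ with trivial centre such that:
\begin{enumerate}
\item $\rho\circ\Phi_{\mathrm{id},h}=\rho$ for all $h\in H$;
\item $G'=\ker\rho$ acts freely on $Z$, and so is torsion-free;
\item $\Cent(G')=\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $\{i,j\}$ there is a retraction $\rho_{ij}\colon G\to A_{ij}$ which kills $B$, all the letters $t$, and every $A_k$ with $k\ne i,j$. Indeed, on $A_{ik}$ this map is the projection $A_{ik}\to A_i\times A_k\to A_i$, and similarly on $A_{jk}$. It therefore kills every $\nu_{kl}$ other than $\nu_{ij}$, and $\nu_{ij}$ has exponent sum zero in each relation (U) and (V).

Let $\rho$ be the product of the $\rho_{ij}$, and let $Q$ be its image. Each $A_{ij}$ has trivial centre by Lemma \ref{Fixed}(4), and $Q$ maps onto each of them, so $Q$ has trivial centre. Assertion (1) holds because $\Phi_{\mathrm{id},h}$ conjugates each $A_i$ by an element of $B$. Since $B$ is torsion-free, the list of charts shows that every point stabiliser is conjugate into some $A_{ij}$. This gives (2).

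A finitely generated group acting geometrically on a CAT$(0)$ space with a central element of infinite order has a finite index subgroup which maps onto $\Z$ \cite[II.6.12]{BH}. Since $G'$ is torsion-free and has property (T), its centre is trivial. So $E=\Cent(G')$ is a finite normal subgroup of $G$, and lies in every maximal finite subgroup. In particular $E\le A_{01}\cap A_{23}$. But $\rho_{01}$ is injective on $A_{01}$ and trivial on $A_{23}$, so $E=\{1\}$.
\end{proof}

Passing to $G'$ might enlarge the outer automorphism group. To keep it unchanged, we instead take a fibre product of $G$ with a lattice.

\begin{lemma}\label{Lattice}
Let $Q$ be a finite group with trivial centre, and let $q>\max\{|Q|,3\}$ be prime. There are a torsion-free cocompact lattice $P<\PGL_q(\R)$ and an epimorphism $\rho'\colon P\to Q$ such that every $\beta\in\Aut(P)$ with $\rho'\beta=\rho'$ is inner.
\end{lemma}

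\begin{proof}
For the facts about arithmetic groups used here, see \cite{PlR}. Let $D$ be a central division algebra of degree $q$ over $\Q$, ramified exactly at $5$ and $7$, and let $\mathbf G=\PGL_1(D)$. Thus $\mathbf G(\Q)=D^\times/\Q^\times$ and $\mathbf G(\R)=\PGL_q(\R)$. Use a maximal order to identify $\mathbf G(\Q_\ell)$ with $\PGL_q(\Q_\ell)$ for the primes $\ell\ne5,7$.

For $\ell\ne3$ we define a compact open subgroup $K_\ell$ of $\mathbf G(\Q_\ell)$. For $\ell=5,7$ it is the whole group, and for $\ell>7$ it is $\PGL_q(\Z_\ell)$. Let $K_2$ be the stabiliser of a simplex of codimension one in the Bruhat--Tits building. Types of vertices are permuted by cyclic shifts, so $K_2$ fixes this simplex pointwise. Hence $K_2$ is a self-normalising parahoric subgroup. It has a normal pro-$2$ subgroup with quotient $\GL_2(\mathbb F_2)$. Put
\[ \Lambda=\{g\in\mathbf G(\Q): g\in K_\ell\text{ for all }\ell\ne3\}. \]
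If $x\in D^\times$ has a nontrivial power in $\Q$, then $x^q/\mathrm{Nrd}(x)$ is a root of unity in a field of odd degree, so it is $\pm1$. Thus nontrivial torsion elements of $\mathbf G(\Q)$ have order $q$. There are no such elements in $K_2$, so $\Lambda$ is torsion-free.

Embed $Q$ in $\PGL_q(\mathbb F_3)$ by permutation matrices. Let $P_0$ consist of the elements of $\Lambda\cap\PGL_q(\Z_3)$ whose reduction lies in $Q$. It is an arithmetic lattice, and is cocompact because $D$ is a division algebra. By strong approximation, $\SL_1(D)$ is dense in its group of finite adelic points. Since all units of $\Z_2$ and $\Z_3$ are $q$th powers, it follows that $P_0\to Q$ is onto and that $P_0$ is dense in $K_2$. It also follows that the closure of $P_0$ in $K_\ell$ contains the image of $\SL_q(\Z_\ell)$ for $\ell>7$.

Covolumes of lattices in $\PGL_q(\R)$ are bounded away from zero, by the Kazhdan--Margulis theorem \cite[Chapter XI]{Ra}. So among the lattices $P$ with $P_0\le P\le\Lambda$ to which the map $P_0\to Q$ extends, there is a maximal one. Choose such a $P$, and an extension $\rho'$.

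Suppose that $\rho'\beta=\rho'$. By Mostow rigidity \cite{Mo}, $\beta$ extends to an algebraic automorphism of $\mathbf G$. This is defined over $\Q$, because it preserves the Zariski dense subgroup $P\le\mathbf G(\Q)$. Such an automorphism comes from an automorphism or an anti-automorphism of $D$. There are no anti-automorphisms, since $D$ has order $q>2$ in the Brauer group. By the Skolem--Noether theorem, $\beta$ is conjugation by some $g\in\mathbf G(\Q)$.

The element $g$ normalises the closure of $P$ in each $K_\ell$. For $\ell=2$ this closure is $K_2$. For $\ell>7$ it fixes a unique vertex of the building, whose stabiliser is $K_\ell$. Hence $g\in\Lambda$. The normaliser of $P$ in $\PGL_q(\R)$ is discrete, by Zariski density, so $\langle g\rangle P$ is a lattice. If $g^r\in P$ then $\rho'(g^r)$ is central in $Q$, and so trivial. Therefore $g^rx\mapsto\rho'(x)$ is a well-defined homomorphism $\langle g\rangle P\to Q$ extending $\rho'$. By maximality, $g\in P$.
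\end{proof}

\subsection{The main theorems and conclusions}

\begin{theorem}\label{Main}
For every CAT$(0)$ group $H$ there is a CAT$(0)$ group $G$ with property {\rm(T)} such that $\Out(G)\cong H$. If $H$ is torsion-free then $G$ may be chosen to be torsion-free.
\end{theorem}

\begin{proof}
The first assertion is Theorem \ref{Technical} with $U=H$ and $V=\{1\}$.

Suppose that $H$ is torsion-free, and let $G$, $\rho$, $Q$ and $G'$ be as in Lemma \ref{Quotient}. The dimensions of flats in the proper cocompact space $Z$ are bounded. By the Flat Torus Theorem \cite[II.7.1]{BH}, we may choose a prime $q>\max\{|Q|,3\}$ such that $G$ does not contain $\Z^{q-1}$. Take $P$ and $\rho'$ from Lemma \ref{Lattice}, and let $P'=\ker\rho'$. As a cocompact lattice in a semisimple group of real rank $q-1$, the group $P'$ contains $\Z^{q-1}$ \cite{PrR}. Define
\[ \widehat G=\{(g,x)\in G\times P:\rho(g)=\rho'(x)\}. \]
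The lattice $P$ is a CAT$(0)$ group with property (T) \cite{HV}. Since $\widehat G$ has finite index in $G\times P$, so is $\widehat G$. It is torsion-free, because it is an extension of $P$ with kernel $G'$. By Lemma \ref{Quotient}(1), the maps $\Phi_{\mathrm{id},h}\times\mathrm{id}$ preserve $\widehat G$. Projecting to $G$ shows that they give an embedding of $H$ in $\Out(\widehat G)$. We prove that it is onto.

Let $\psi\in\Aut(\widehat G)$. The projections of $\psi(G')$ and $\psi(P')$ to $P$ are commuting normal subgroups. A nontrivial normal subgroup of $P$ is Zariski dense and so has trivial centraliser. Hence one of $\psi(G')$ and $\psi(P')$ lies in $G'$. By the choice of $q$, it is $\psi(G')$. Applying this to $\psi^{-1}$ as well gives $\psi(G')=G'$. By Lemma \ref{Quotient}(3), the centraliser of $G'$ in $\widehat G$ is $P'$, so $\psi(P')=P'$.

Thus $\psi$ induces automorphisms $\alpha$ of $G=\widehat G/P'$ and $\beta$ of $P=\widehat G/G'$, and is the restriction of $\alpha\times\beta$. By Theorem \ref{Technical}, after composing $\psi$ with an inner automorphism and some $\Phi_{\mathrm{id},h}\times\mathrm{id}$, we may assume that $\alpha$ is the identity. Then $\rho'\beta=\rho'$, so $\beta$ is conjugation by some $x\in P$. The element $\rho'(x)$ is central in $Q$, and hence trivial. So $(1,x)\in\widehat G$, and $\psi$ is inner.
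\end{proof}

\begin{theorem}\label{DimTwo}
There is a finite piecewise Euclidean $2$-complex of non-positive curvature whose fundamental group has property {\rm(T)} and has a non-abelian free group of outer automorphisms.
\end{theorem}

\begin{proof}
Let $H=U$ be free of rank two, acting on its Cayley tree, and let $V=\{1\}$. Then $X$, $X'$ and all the $Y_i$ are trees, so $Z$ is a piecewise Euclidean $2$-complex. By Lemma \ref{Quotient}(2), $Z/G'$ is a finite non-positively curved $2$-complex with fundamental group $G'$. This group has property (T), and is preserved by each $\Phi_{\mathrm{id},h}$.

If an automorphism $\psi$ of $G$ is the identity on $G'$, then $g^{-1}\psi(g)\in\Cent(G')=\{1\}$ for all $g\in G$. So if $\Phi_{\mathrm{id},h}$ restricts to an inner automorphism of $G'$ then it is inner on $G$, and $h=1$. Hence $H$ embeds in $\Out(G')$.
\end{proof}

\begin{theorem}\label{Extend}
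Every CAT$(0)$ group $L$ with finite abelianisation embeds in a CAT$(0)$ group $G$ with property {\rm(T)} in such a way that the action of $\Aut(L)$ extends to $G$ and the resulting map $\Aut(L)\to\Out(G)$ is injective.
\end{theorem}

\begin{proof}
Let $l_1,\dots,l_r$ generate $L$, with $r\ge1$, and let $m\ge r+2$ be a multiple of $|L^{\rm ab}|$. Let $E$ be the kernel of the product map $L^m\to L^{\rm ab}$, and put $H=E\rtimes\Sym(m)$. This has finite index in $L^m\rtimes\Sym(m)$, so it is a CAT$(0)$ group. It contains the diagonal copy of $L$. Put
\[ g=(l_1,\dots,l_r,(l_1\cdots l_r)^{-1},1,\dots,1)\in E,\qquad U=\Sym(m),\qquad V=gUg^{-1}. \]

We claim that $H=\langle U,V\rangle$. For $j\le r$ and $\tau=(j\ m)$, the element $g\tau g^{-1}\tau$ has $l_j$ in position $j$, has $l_j^{-1}$ in position $m$, and is trivial elsewhere. Conjugating by $U$ gives the corresponding elements for any two positions. So for all $x,y\in L$, the group $\langle U,V\rangle$ contains elements of the form $(x,*,1,1,\dots,1)$ and $(y,1,*,1,\dots,1)$. Their commutator is $([x,y],1,\dots,1)$. Hence $\langle U,V\rangle$ contains $[L,L]^m$, and modulo this subgroup the elements already found generate $E$. This proves the claim.

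Let $\theta\in\Aut(L)$ act on $H$ coordinatewise. It fixes $U$ pointwise, and acts on $V$ as conjugation by $\theta(g)g^{-1}$. The map $\theta\mapsto(\theta,\theta(g)g^{-1})$ is an injective homomorphism $\Aut(L)\to\Theta(H;U,V)$. Now apply Theorem \ref{Technical}.
\end{proof}

Taking $L=\Z^d\rtimes\{\pm1\}$ embeds $\GL_d(\Z)$ in the outer automorphism group of a CAT$(0)$ group with property (T). In particular, an automorphism of such a group can stretch translation lengths exponentially.

Groups with property (T) have finite abelianisation. So Theorem \ref{Extend} shows that a group acts faithfully by automorphisms on some CAT$(0)$ group with property (T) if and only if it does so on some CAT$(0)$ group with finite abelianisation. We do not know whether the conclusion of Theorem \ref{Extend} holds when $L$ is a non-abelian free group.

Finally, an infinite group with property (T) cannot act geometrically on a CAT$(0)$ cube complex \cite{NR}. Our examples therefore do not decide how far the splitting theorems of \cite{F1} extend to all cocompactly cubulated groups.

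\begin{thebibliography}{99}

\bibitem{BO} I. Belegradek and D. Osin, \emph{Rips construction and Kazhdan property (T)}, Groups Geom. Dyn. 2 (2008).

\bibitem{BS} I. Belegradek and A. Szczepa\'nski, \emph{Endomorphisms of relatively hyperbolic groups}, with an appendix by O. Belegradek, Internat. J. Algebra Comput. 18 (2008).

\bibitem{Be} M. Bestvina, \emph{Questions in geometric group theory}, problem list, updated 2004.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CIOS} I. Chifan, A. Ioana, D. Osin and B. Sun, \emph{Small cancellation and outer automorphisms of Kazhdan groups acting on hyperbolic spaces}, arXiv:2304.07455.

\bibitem{Co} Y. de Cornulier, \emph{Finitely presentable, non-Hopfian groups with Kazhdan's Property (T) and infinite outer automorphism group}, Proc. Amer. Math. Soc. 135 (2007); erratum, 139 (2011).

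\bibitem{DS} C. Dru\c{t}u and M. Sapir, \emph{Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups}, Adv. Math. 217 (2008).

\bibitem{DJ} J. Dymara and T. Januszkiewicz, \emph{Cohomology of buildings and their automorphism groups}, Invent. Math. 150 (2002).

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. 179 (2010).

\bibitem{F1} E. Fioravanti, \emph{On automorphisms and splittings of special groups}, arXiv:2108.13212.

\bibitem{F2} E. Fioravanti, \emph{Generators for automorphisms of special groups}, arXiv:2601.22789.

\bibitem{Gr} D. Groves, \emph{Limits of (certain) CAT(0) groups, I: Compactification}, Algebr. Geom. Topol. 5 (2005), 1325--1364.

\bibitem{GL} V. Guirardel and G. Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. 9 (2015).

\bibitem{HV} P. de la Harpe and A. Valette, \emph{La propri\'et\'e (T) de Kazhdan pour les groupes localement compacts}, Ast\'erisque 175 (1989).

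\bibitem{IMM} G. Italiano, B. Martelli and M. Migliorini, \emph{Hyperbolic $5$-manifolds that fiber over $S^1$}, Invent. Math. 231 (2023).

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, second edition, Cambridge University Press, 1997.

\bibitem{Ma} B. Martelli, \emph{A $4$-dimensional pseudo-Anosov homeomorphism}, arXiv:2511.10530.

\bibitem{Mi} A. Minasyan, \emph{Groups with finitely many conjugacy classes and their automorphisms}, Comment. Math. Helv. 84 (2009).

\bibitem{Mo} G. D. Mostow, \emph{Strong rigidity of locally symmetric spaces}, Ann. of Math. Studies 78, 1973.

\bibitem{NR} G. Niblo and L. Reeves, \emph{Groups acting on CAT(0) cube complexes}, Geom. Topol. 1 (1997).

\bibitem{OW} Y. Ollivier and D. Wise, \emph{Kazhdan groups with infinite outer automorphism group}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Pa} F. Paulin, \emph{Outer automorphisms of hyperbolic groups and small actions on $\R$-trees}, in Arboreal group theory, Springer, 1991.

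\bibitem{PlR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{PrR} G. Prasad and M. S. Raghunathan, \emph{Cartan subgroups and lattices in semi-simple groups}, Ann. of Math. 96 (1972).

\bibitem{Ra} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Ri} E. Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982).

\bibitem{St} J. Stallings, \emph{Non-positively curved triangles of groups}, in Group theory from a geometrical viewpoint, World Scientific, 1991.

\bibitem{Wi} D. Wise, \emph{Incoherent negatively curved groups}, Proc. Amer. Math. Soc. 126 (1998).

\end{thebibliography}

\end{document}
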